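# Charged Black-Hole Binary Dynamics at Third Post-Newtonian Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the conservative dynamics of two non-spinning, electrically charged black holes at third post-Newtonian (3PN) order, for arbitrary masses and charges. Beyond the known third post-Minkowskian (3PM) dynamics, this requires a static $G^4$ term and a nonlocal electromagnetic tail. We obtain both from an analytic solution of the coupled gravitational and electromagnetic self-force problem on a Reissner–Nordström background, combined with the polynomial mass dependence of the scattering angle. We give the 3PN binding energy of circular orbits in closed form. Together with the published 3PM scattering angle, our result also fixes the 3PN Hamiltonian for generic orbits, the periastron advance and the $G^4$ scattering angle at this order.

## I. Introduction

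Astrophysical black holes should carry negligible electric charge. Charges under a hidden $U(1)$ field need not discharge, however, and could affect gravitational-wave signals [1]. Constraining them requires inspiral models with an accuracy comparable to that of neutral ones.

The conservative dynamics of charged binaries was derived at 1PN order in Refs. [2] and at 2PN order by Placidi et al. [3] (see also [4]). Wilson-Gerow [5] computed the 3PM scattering angle, and Ref. [6] gave the 2PM Hamiltonian and confirmed the 2PN observables. The radiation has since been computed to 2PN order [7], and the electromagnetic self-force on circular Reissner–Nordström (RN) orbits was recently studied in Ref. [8]. To our knowledge, the 3PN conservative dynamics has not been obtained. It involves three effects absent at 2PN order: a $G^4$ potential, the tail of dipole radiation, and the polarizability of the bodies [3,5].

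In this paper we derive:

- (i) the first-order self-force Lagrangian of a charged mass in circular orbit around an RN black hole, through 3PN order;
- (ii) the $G^4$ and tail terms of the two-body Hamiltonian, for any mass ratio;
- (iii) the 3PN binding energy, periastron advance and $G^4$ scattering angle.

We follow the analytic self-force strategy of Bini and Damour [9] and use mass polynomiality [10], whose form for charged bodies is given in Ref. [5]. Because the background is an actual black hole, its polarizability is included without a separate matching calculation.

The circular-orbit results do not use the 3PM angle. For generic orbits one further coefficient is needed. It is fixed by Ref. [5], and we do not recompute it.

The paper is organized as follows. Section II sets the notation. Section III contains the self-force calculation, and Sec. IV extends it to any mass ratio. Section V gives the gauge-invariant quantities. The mode sums are listed in the Appendix.

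## II. Notation

We use Gaussian units, $G=c=1$, and signature $(-,+,+,+)$. For masses $m_A$ and charges $q_A=\eta_Am_A$ we define $M=m_1+m_2$, $X_A=m_A/M$, $\nu=X_1X_2$, $\mu=M\nu$, and

$$a=\eta_1^2,\qquad b=\eta_2^2,\qquad k=1-\eta_1\eta_2 .$$

An overbar denotes the weighted average over the exchange of the bodies,

$$\overline{Z}=X_2\,Z(a,b)+X_1\,Z(b,a),$$

so that, for example, $\bar b=X_1\eta_1^2+X_2\eta_2^2$. The electric dipole in the center-of-mass frame is $\mathbf d=\mu(\eta_1-\eta_2)\mathbf x$, with $\mathbf x=\mathbf y_1-\mathbf y_2$. For harmonics we write $\Lambda=\ell(\ell+1)$, $\lambda=\Lambda-2$, $\kappa=\Lambda\lambda$ and $\Delta_n=4\Lambda+1-n^2$.

By conservative dynamics we mean the time-even part of the two-body equations of motion, taken before the radiation-reaction force is iterated.

## III. Self-force Lagrangian at 3PN order

### A. Fundamental action

In this section $m_1\ll m_2$. We start from

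$$S=\frac1{16\pi}\int\!\sqrt{-g}\,(R-F_{\mu\nu}F^{\mu\nu})\,d^4x-m_1\!\int\! d\tau+q_1\!\int\! A_\mu dx^\mu .$$

The background is RN, with $f=1-2m_2/r+q_2^2/r^2$ and $A=-(q_2/r)\,dt$. For a circular orbit of frequency $\Omega$ we set

$$u=\frac{m_2}{r},\quad w=\frac{q_2^2}{r^2},\quad \epsilon=r^2\Omega^2,\quad z=f-\epsilon,\quad s=\eta_1\eta_2u\sqrt z,\quad \hat a=az .$$

Then $\hat aw=s^2$, and the radial equation of motion is

$$s=u-w-\epsilon. \tag{1}$$

We count $u,s,\epsilon$ as first order and $w$ as second order.

With $v=\partial_t+\Omega\partial_\phi$, the particle couples to perturbations through

$$C=\frac{m_1}{2\sqrt z}h_{\mu\nu}v^\mu v^\nu+q_1\,\delta A_\mu v^\mu .$$

This is gauge invariant for helically symmetric perturbations. At fixed $\Omega$, the $O(m_1^2)$ Lagrangian is $C/2$, evaluated on the regular, time-symmetric self-field [11,12]. We write it as

$$L_1=\frac{m_1^2}{2rz}\,F .$$

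The terms of order $n$ in $F$ are $n$PN.

### B. Metric and electromagnetic perturbations

Let $D=f\partial_r$, and let all fields vary as $e^{-i\omega t}$. Both parities can be built from the Moncrief equation [13,14]

$$D^2\psi=(V-\omega^2)\psi,\qquad V=f\Big(\frac{\Lambda}{r^2}-\frac{\beta}{r^3}+\frac{4q_2^2}{r^4}\Big), \tag{2}$$

where $\beta$ is either root of $\beta^2=6m_2\beta+4q_2^2\lambda$. We call the other root $\beta'$.

*Even parity.* In Regge–Wheeler gauge, with a factor $Y_{\ell m}$ understood, we take

$$h_{tt}=fH,\quad h_{rr}=H/f,\quad h_{tr}=\partial_t\Phi/f,\quad h_{AB}=r^2K\Omega_{AB},$$

$$\delta A_t=q_2DP,\qquad \delta A_r=q_2\partial_tP/f .$$

The linearized field equations are

$$
\begin{aligned}
&rDK+(f-rf'/2)K=fH+\Lambda\Phi/(2r),\\
&\Phi'=H+K-4q_2^2P/r^2,\\
&D(fH)+\omega^2\Phi=fDK-4q_2^2fDP/r^2,\\
&r^2(D^2+\omega^2)P=f(\Lambda P-K),\\
&\frac{\omega^2}{f}\Big(K-\frac\Phi r\Big)+\frac{f'K'}2+\frac{4q_2^2DP}{r^3}+\frac{(\Lambda-2f)H-\lambda K}{2r^2}+\frac{2q_2^2(\Lambda P-K)}{r^4}=0 .
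\end{aligned}
$$

Put $N=\lambda+\beta/r$ and $g=4q_2^2/r-\beta$. Substitution shows that these equations are solved by

$$
\begin{aligned}
P&=N\,D\psi+\Big(\frac{\kappa N}{2\beta}+\frac{\beta f}{r^2}\Big)\psi, &
K&=\Lambda P-\frac{\kappa^2+4\beta^2\omega^2}{2\beta}\,\psi,\\
\Phi&=rK+gP, & fH&=rDK+gDP .
\end{aligned}\tag{3}
$$

This is a form of Chandrasekhar's transformation between the two parities [14].

*Odd parity.* We take $h_{aA}=h_aS_A$ and $\delta A_A=\mathsf a\,S_A$, where $S_A$ is the odd vector harmonic, and define

$$\mathcal B=r^4\big[\partial_t(h_r/r^2)-\partial_r(h_t/r^2)\big]-4q_2\mathsf a .$$

The field equations are

$$\lambda h_t=-D\mathcal B,\qquad \lambda fh_r=-\partial_t\mathcal B,\qquad
\frac{(D^2+\omega^2)\,\mathsf a}{f}=\frac{\Lambda\mathsf a}{r^2}+\frac{q_2(\mathcal B+4q_2\mathsf a)}{r^4}.$$

They are solved by $\mathcal B=\beta r\psi$ and $\mathsf a=-q_2\psi$.

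*Normalization.* The energy flux of a mode is [15]

$$\frac{\omega^2}{64\pi}\big(\kappa|\Psi|^2+16\Lambda|\mathsf a|^2\big).$$

At infinity, $K\to D\Psi$ and $\mathsf a\to q_2P$ for even parity, while $h_t\to D(r\Psi)/2$ for odd parity. The two roots decouple because $\beta\beta'=-4q_2^2\lambda$. Each carries the flux $\omega^2|\psi|^2/\mathcal N$, with

$$\mathcal N_{\rm even}=\frac{64\pi\beta}{\kappa(\kappa^2+4\beta^2\omega^2)(\beta-\beta')},\qquad
\mathcal N_{\rm odd}=\frac{16\pi\lambda}{\Lambda\beta(\beta-\beta')}.$$

### C. Mode sum

From now on we measure lengths in units of the orbital radius, so that $\omega^2=m^2\epsilon$. Define

$$\xi=s\lambda/\beta,\qquad T=\epsilon(\Lambda-2m^2).$$

Inserting Eq. (3) into $C$ and using Eq. (1) gives

$$C_{\rm even}=\frac{m_1\kappa Y_{\ell m}}{2\sqrt z}\,(A\psi+B\,D\psi),$$

$$A=\frac f2(\Lambda-\beta+4w)+sz+T\Big[\frac12+\frac{\beta(f+\xi)}{\kappa}\Big],\qquad B=f+\xi+\frac{\beta T}{\kappa}.$$

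For odd parity,

$$C_{\rm odd}=-\frac{m_1\Omega S_\phi\,\beta}{\lambda\sqrt z}\big[(f+\xi)\psi+D\psi\big].$$

Let $\psi^{\rm in}$ and $\psi^{\rm up}$ be the solutions that are ingoing at the horizon and outgoing at infinity, with Wronskian $W=\psi^{\rm up}D\psi^{\rm in}-\psi^{\rm in}D\psi^{\rm up}$. Just outside the orbit, each mode of the self-field is the homogeneous solution $\psi^{\rm up}$, with amplitude $\mathcal NC^*[\psi^{\rm in}]/W$. We therefore need only the diagonal Green function and its derivatives,

$$\Gamma_0=(2\ell+1)\,{\rm Re}\frac{\psi^{\rm in}\psi^{\rm up}}{W},\qquad \Gamma_1=D\Gamma_0,\qquad \Gamma_2=\tfrac12D^2\Gamma_0-(V-\omega^2)\Gamma_0 .$$

With $[A,B]=A^2\Gamma_0+AB\,\Gamma_1+B^2\Gamma_2$, a multipole $\ell\ge2$ contributes

$$F_\ell=\frac4\kappa\Big\langle\frac{[A,B]}{1+4\beta^2\omega^2/\kappa^2}\Big\rangle_{\rm even}+\frac{2\epsilon}{\lambda}\big\langle[f+\xi,1]\big\rangle_{\rm odd}. \tag{4}$$

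The brackets contain two averages. The first is over the two roots, with weights $\beta/(\beta-\beta')$. Once higher powers of $\beta$ are removed with $\beta^2=6u\beta+4w\lambda$, it follows from

$$\langle1\rangle=1,\quad\langle\beta\rangle=6u,\quad\langle\xi\rangle=\langle\xi^2\beta\rangle=0,\quad\langle\xi\beta\rangle=s\lambda,\quad\langle\xi^2\rangle=\hat a\lambda/4 .$$

The second is over $m$, with normalized equatorial weights $|Y_{\ell m}|^2$ (even) or $|\partial_\theta Y_{\ell m}|^2$ (odd). The addition theorem gives

$$
\begin{aligned}
\text{even:}\quad&\langle m^2\rangle=\tfrac12\Lambda,\quad\langle m^4\rangle=\tfrac18\Lambda(3\Lambda-2),\quad\langle m^6\rangle=\tfrac1{16}\Lambda(5\Lambda^2-10\Lambda+8),\\
\text{odd:}\quad&\langle m^2\rangle=\tfrac14\lambda,\quad\langle m^4\rangle=\tfrac18\lambda(\Lambda-4).
\end{aligned}
$$

For $\ell\ge2$, terms non-analytic in $\omega$ first enter $\Gamma_0$ at 4PN order, and the horizon boundary condition at 5PN order. Hence $\Gamma_0$ is the power-series solution of the standard equations for a diagonal resolvent,

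$$D^3\Gamma_0=4(V-\omega^2)D\Gamma_0+2(DV)\Gamma_0,\qquad \Gamma_1^2-4\Gamma_0\Gamma_2=(2\ell+1)^2 .$$

Through third order,

$$
\begin{aligned}
\Gamma_0={}&1+u+\frac{\beta+2u}{2\Lambda}+\frac{1}{\Delta_2}\Big[6u^2\Lambda-w\Big(2\Lambda+5+\frac{12}\Lambda\Big)+2u\beta\Big(1+\frac6\Lambda\Big)\Big]\\
&+\frac1{\Delta_2}\Big[10u^3\Lambda-uw\Big(6\Lambda+5-\frac{24}\Lambda\Big)+\frac{\beta}{\kappa}\big(3u^2(\Lambda^2+2\Lambda+12)-w(\Lambda^2+10\Lambda+6)\big)\Big]\\
&+\omega^2\Big[\frac{2+6u+3\beta/\Lambda}{\Delta_2}+U_0+\beta U_1\Big]
+\omega^4\,\frac{6+30u-70u/\lambda+15\beta/\Lambda}{\Delta_2\Delta_4}+\frac{20\,\omega^6}{\Delta_2\Delta_4\Delta_6},
\end{aligned}\tag{5}
$$

where

$$
\begin{aligned}
\Delta_0\Delta_2U_0&=u^2\Big(60\Lambda+30-\frac{28}\Lambda-\frac6{\Lambda^2}+\frac{72}{\Delta_2}\Big)-w\Big(12\Lambda+6+\frac{50}\Lambda+\frac{12}{\Lambda^2}+\frac{360}{\Delta_2}\Big),\\
\Delta_0\Delta_2U_1&=u\Big(36+\frac{42}\Lambda+\frac9{\Lambda^2}+\frac{288}{\Delta_2}\Big).
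\end{aligned}
$$

When taking derivatives, a term containing $\omega^{2i}$ and of degree $n$ in $(u,\beta,\sqrt w)$ scales as $r^{1+2i-n}$.

The singular field is removed by subtracting the large-$\ell$ limit from every multipole, including $\ell=0,1$ [12]. For the generic multipoles we therefore define

$$\mathcal R[\varphi]=\sum_{\ell\ge2}\big[\varphi(\ell)-\varphi(\infty)\big]-2\varphi(\infty),$$

so that $F=\mathcal R[F_\ell]+F_0+F_1^{\rm odd}+F_1^{\rm even}$.

The summands are listed in the Appendix. Through third order their limit equals

$$F_\infty=z(z-\hat a)f^{-1/2}\,\tfrac2\pi\,\mathrm K(\epsilon/f),$$

with $\mathrm K$ the complete elliptic integral of parameter $\epsilon/f$. This is the value required by the local singular field, which is proportional to $m_1^2-q_1^2$.

### D. Monopole and dipole

*Monopole.* Outside the orbit, the mass increases by $m_1(f+s)/\sqrt z$ and the charge by $q_1$. This gives $F_0=f-\hat a$.

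*Dipole Green function.* For $\ell=1$ the dynamical root is $\beta=0$. Two terms of Eq. (5) then have $\lambda$ in the denominator and must be recomputed.

The static term follows from the solution that is regular at the horizon,

$$\psi^{\rm in}=r^2-3q_2^2+\frac{2q_2^4}{m_2r},\qquad\text{with}\qquad \Gamma_0=3(\psi^{\rm in})^2\int_r^\infty\frac{dr'}{f\,(\psi^{\rm in})^2}.$$

This fixes the static response of the black hole.

The $u\omega^4$ term contains the tail. To first order in $m_2$, the function $\sqrt f\,\psi$ obeys the Coulomb equation in $\varrho=r-m_2/2$, with potential $-4m_2\omega^2/\varrho$. Put $y=\omega\varrho$, $\hat\jmath=\sin y/y-\cos y$ and $\hat h=e^{iy}(1/y-i)$. First-order perturbation theory changes the diagonal Green function by

$$4m_2\,{\rm Re}\Big[\hat h^2\!\int_0^y\!\frac{\hat\jmath^2}{y'}dy'+\hat\jmath^2\!\int_y^\infty\!\frac{\hat h^2}{y'}dy'\Big]=\frac{m_2}{3}\Big[y^2+y^4\Big(\frac{67}{45}-\frac43\mathcal L\Big)+\dots\Big],$$

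where $\mathcal L=\gamma_E+\ln(2|\omega|r)$. Restoring the factor $1/f$ and the shift in $\varrho$, we obtain

$$
\begin{aligned}
\Gamma_0^{\ell=1}={}&1+\tfrac32u+\tfrac{12}5u^2-3w+4u^3-5uw+\frac{2w^2}u
+\omega^2\big(\tfrac25+\tfrac65u+\tfrac{1489}{450}u^2-\tfrac{26}9w\big)\\
&+\omega^4\big[-\tfrac6{35}+u\big(\tfrac{496}{315}-\tfrac43\mathcal L\big)\big]+\tfrac4{189}\omega^6 .
\end{aligned}\tag{6}
$$

*Odd dipole.* This mode is static. The variable $\mathcal B$ vanishes inside the orbit, because the hole has no spin, and equals $-8\pi S_\phi m_1\Omega/\sqrt z$ outside. Let $\mathcal G$ be the static Green function of Eq. (2), with $\mathcal G(1,1)=\Gamma_0/3$ and $\mathcal G\simeq r_<^2\,[1+3u/(2r_>)]/(3r_>)$. Eliminating $h_t$ and $\mathsf a$ gives

$$
\begin{aligned}
F_1^{\rm odd}&=\epsilon\Big[-2+\tfrac32\hat a\,\mathcal G(1,1)+12s\!\int_1^\infty\!\frac{\mathcal G(1,r)}{r^4}dr+24w\!\iint_1^\infty\!\frac{\mathcal G(r,r')}{r^4r'^4}dr\,dr'\Big]\\
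&=\epsilon\Big[-2+s\big(1+\tfrac65u\big)+\tfrac45w+\tfrac12\hat a\big(1+\tfrac32u+\tfrac{12}5u^2-3w\big)\Big].
\end{aligned}
$$

*Even dipole.* Divide Eq. (3) by $\lambda$ and let $\lambda\to0$ along the root $\beta\simeq-2w\lambda/(3u)$. This gives the physical $\ell=1$ solution. The other solutions are pure gauge and do not contribute to $C$. Since $m=\pm1$, we have $T=0$, and Eq. (4) becomes

$$F_1^{\rm even}=\frac{2w}{9u^2}\Big(1+\frac{4w^2\epsilon}{9u^2}\Big)^{-1}\Big[f(1+2w)+sz,\ f-\frac{3su}{2w}\Big], \tag{7}$$

where the $\Gamma_i$ follow from Eq. (6).

### E. The 3PN Lagrangian

Adding all multipoles and eliminating $s$ with Eq. (1), we find $F=F_{\rm loc}+F_{\rm tail}+F_{\rm rr}$, where

$$
\begin{aligned}
F_{\rm loc}={}&-\frac\epsilon u+\frac{(u+\epsilon)^2}{u}-2u^2+3u\epsilon-2\epsilon^2-\frac{2w\epsilon+\epsilon^3}{u}\\
&+uw-8u^2\epsilon+w\epsilon-\frac{214}9u\epsilon^2+3\epsilon^3+\frac{53w\epsilon^2+4\epsilon^4}{9u}\\
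&-\hat au\Big(1+2\epsilon-u\epsilon-\frac{17}9\epsilon^2\Big)+\frac{\pi^2}{32}u^2\epsilon\,\big(41-36\eta_1\eta_2-5a-5b+5ab\big),
\end{aligned}\tag{8}
$$

$$F_{\rm tail}=-\tfrac83(\eta_1-\eta_2)^2u\epsilon^2\,\mathcal L,\qquad F_{\rm rr}=\tfrac49\,b\,(\eta_1-\eta_2)^2u\epsilon^2 .$$

The tail term corresponds to $L_1=-\frac43m_2\,\ddot{\mathbf d}^2\mathcal L$. It comes from the Coulomb potential in the wave zone, which depends only on the total mass, and it is diagonal in frequency. For any orbit and mass ratio it is therefore

$$H_{\rm tail}=-\frac23M\,\ddot{\mathbf d}(t)\cdot{\rm Pf}_{2r}\!\int_{-\infty}^{\infty}\frac{d\tau}{|\tau|}\,\ddot{\mathbf d}(t+\tau), \tag{9}$$

where ${\rm Pf}_{2r}\int e^{i\omega\tau}d\tau/|\tau|=-2\mathcal L$. This has the same form as the gravitational and scalar tails [16].

The term $F_{\rm rr}$ is an iteration of radiation reaction (compare Ref. [17]). To see this, recall that the leading reaction force on body $A$ is $\frac23q_A\dddot{\mathbf D}$, with $\mathbf D=\sum_Aq_A\mathbf y_A$. It accelerates the center of mass, so that

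$$\ddot{\mathbf D}=\ddot{\mathbf d}+\tau_0\dddot{\mathbf D},\qquad \tau_0=\frac{2(q_1+q_2)^2}{3M}.$$

The relative motion then feels the force $\frac23\mu(\eta_1-\eta_2)(\dddot{\mathbf d}+\tau_0\mathbf d^{(4)})$. Its second term is time-even and derives from the Lagrangian $\tau_0\ddot{\mathbf d}^2/3$, which for $m_1\ll m_2$ is exactly $F_{\rm rr}$. The black-hole Green function contains this term because it includes the recoil of the hole. By the definition in Sec. II it is not part of the conservative dynamics, and we remove it.

Equation (8) passes four checks.

1. For neutral bodies, $-uF/z=u-u^2-u^3+(\frac{76}3-\frac{41\pi^2}{32})u^4$. This is the known self-force correction to the redshift [9].

2. In flat-space time-symmetric electrodynamics [18], the heavy charge responds to the field at the center of the orbit. This gives
$$F=-\frac\epsilon u\big[(1-\epsilon)\cos\sqrt\epsilon+\sqrt\epsilon\,\sin\sqrt\epsilon\,\big]^2=-\frac{\epsilon-\epsilon^2+\epsilon^3-\frac49\epsilon^4+\dots}{u},$$
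which matches the terms of Eq. (8) that survive when gravity is switched off.

3. At $\epsilon=0$ we find $L_1=(m_1^2-q_1^2)m_2/(2r^2)$, which contains the Smith–Will self-energy [19].

4. For $\eta_1=1$ and $\eta_2\to1$, Eq. (8) gives $F/\epsilon\to-1/u+2-2u^2$. The Ferrell–Eardley Lagrangian [20] contributes $(1-u)(-1/u+3-2u^2)$. The small excess mass $m_2-q_2=r\epsilon(1-3u/2)$ that binds the orbit, redshifted in the field of body 1, contributes $-2+3u$. Their sum agrees through 3PN order.

## IV. Hamiltonian for arbitrary mass ratio

### A. Mass dependence

We write the center-of-mass Hamiltonian in effective-one-body form [21],

$$H=Mh+H_{\rm tail},\qquad h=\sqrt{1+2\nu(\gamma-1)} .$$

In isotropic gauge, $\gamma$ is defined by the mass shell

$$p_\rho^2+\frac{j^2}{\rho^2}=p^2+\sum_{n=1}^4\frac{P_n(\gamma)}{\rho^n}. \tag{10}$$

Here $p^2=\gamma^2-1$, $j=J/(m_1m_2)$, and $\rho$ is the radius in units of $M$. At 3PN order we need $P_3$ through $O(p^2)$, and $P_4$ only at $\gamma=1$.

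For a test body in the field of body 2, the right-hand side of Eq. (10) is

$$\mathcal U^2\bigg[\frac{(\gamma\,\mathcal U-\eta_1\eta_2/\rho)^2}{(1-\zeta/\rho^2)^2}-1\bigg],\qquad \mathcal U=1+\frac1\rho+\frac{\zeta}{\rho^2},\quad \zeta=\frac{1-b}4 .$$

With $\tilde\gamma=\gamma-\eta_1\eta_2$, its coefficients are

$$
\begin{aligned}
P_1&=2p^2+2\gamma\tilde\gamma,\\
\hat P_2&=(1+2\zeta)p^2+4\gamma\tilde\gamma+\tilde\gamma^2+4\zeta\gamma^2,\\
\hat P_3&=2\zeta p^2+2\gamma\tilde\gamma+2\tilde\gamma^2+\zeta(8\gamma^2+10\gamma\tilde\gamma),\\
\hat P_4&=\zeta^2p^2+\tilde\gamma^2+4\zeta(\gamma^2+4\gamma\tilde\gamma+\tilde\gamma^2)+16\zeta^2\gamma^2 .
\end{aligned}
$$

We denote the averages of the $\hat P_n$ by $\bar P_n$.

The scattering angle of Eq. (10) is $\chi=2\sum_n\chi_n/j^n$, with $\chi_1=P_1/(2p)$ and [21]

$$\chi_2=\frac\pi4P_2,\qquad \chi_3=pP_3+\frac{P_1P_2}{2p}-\frac{P_1^3}{24p^3},\qquad \chi_4=\frac{3\pi}{16}\big(2P_1P_3+P_2^2+2p^2P_4\big).$$

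Mass polynomiality [5,10] states that, at fixed $\eta_A$, the quantity $h^{n-1}\chi_n$ is a homogeneous polynomial of degree $n-1$ in $X_1,X_2$. Its two extreme coefficients are the test-body values. Polarizabilities scale as $m_A^3$ and respect this form. So does the tail, by Eq. (18) below. The statement therefore applies to the local part alone.

It follows that $P_1$ is independent of the masses, and that $h^{n-1}\chi_n$ differs from its averaged test-body value by:

- zero, for $n=2$;
- $\nu$ times a mass-independent function, for $n=3$;
- $\nu$ times a linear form in $X_1,X_2$, for $n=4$.

Solving for the $P_n$ gives

$$
\begin{aligned}
P_2&=\bar P_2/h,\\
h^2P_3&=\bar P_3+\nu R(\gamma)-\frac{\nu P_1\bar P_2}{(\gamma+1)(h+1)},\\
P_4\big|_{\gamma=1}&=\bar P_4+\nu\bar S+\nu^2\Big[\frac{k^2}4\bar P_2-kR_0+\frac{(a-b)^2}4\Big].
\end{aligned}\tag{11}
$$

The unknowns $R=R_0+R_1p^2+\dots$ and $S(a,b)$ are independent of the masses, and $R$ is symmetric in $a,b$. The $\nu^2$ term is the one needed to cancel the $\nu^2p^2$ terms in $h^3\chi_4$. In deriving it we used $\bar P_2^2=\overline{\hat P_2^2}-\nu(a-b)^2$ at $\gamma=1$.

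### B. Matching to the self-force

Let $\delta$ denote the derivative with respect to $m_1/m_2$ at zero mass ratio. At fixed angular momentum, the $O(m_1^2)$ change of the energy is $-L_1$. Expanding $Mh$ then gives, for the local part,

$$\delta\gamma=\frac{p^2}2-\frac{uF_{\rm loc}}{2z}.$$

On a circular orbit, $j^2$ is the extremum over $\rho$ of $\rho^2$ times the right-hand side of Eq. (10). For the test body,

$$\frac{dj^2}{d\gamma}=\frac{2}{u^2\sqrt z},\qquad p^2=\frac{(u+\epsilon)^2-\epsilon-w}{z}.$$

Holding $j$ fixed, we obtain the matching condition

$$\delta P_2+\frac{\delta P_3}\rho+\frac{\delta P_4}{\rho^2}=\frac{uF_{\rm loc}+\epsilon+w-(u+\epsilon)^2}{u^2z^{3/2}} . \tag{12}$$

We expand both sides in $u$, using

$$\epsilon=ku+\big(1-b-\tfrac k2-\tfrac{k^2}2\big)u^2+\dots,\qquad p^2=-ku+\tfrac12k(1+k)u^2+\dots,\qquad \rho^{-1}=u+u^2+\dots$$

By Eq. (11), the left-hand side is

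$$
\begin{aligned}
&b-a+u\big[R_0+(b-a)(2+k)\big]\\
&+u^2\Big[S-kR_1-2+5k+\tfrac52k^2+k^3+a^2-b^2-a\big(4+5k+\tfrac12k^2\big)+b(6-2k^2)\Big].
\end{aligned}
$$

By Eq. (8), the right-hand side is

$$
\begin{aligned}
&b-a+u\Big[-2+3k-2k^2-k^3-a\big(1+\tfrac52k\big)+b\big(3-\tfrac12k\big)\Big]\\
&+u^2\Big[-3-\tfrac{15}2k-\tfrac{250}9k^2+\tfrac12k^3+\tfrac49k^4+3ab-b^2\\
&\qquad\quad-a\big(4+\tfrac54k-\tfrac{127}{72}k^2\big)+b\big(5+\tfrac{27}4k+\tfrac{577}{72}k^2\big)+\Pi\Big],
\end{aligned}
$$

where

$$\Pi=\frac{\pi^2}{32}\,k\,\big(10+26k+5k^2-5a-5b\big).$$

The leading terms agree identically. At order $u$ we find

$$R_0=-2+3k-2k^2-k^3+(a+b)\big(1-\tfrac32k\big). \tag{13}$$

This is symmetric in $a$ and $b$, although the calculation treated the two bodies very differently. It also reproduces the 2PN scattering angle of Ref. [3].

At order $u^2$, using $ab=(1-k)^2$, we find the new $G^4$ coefficient:

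$$
\boxed{\begin{aligned}
S-kR_1={}&2-\tfrac{37}2k-\tfrac{491}{18}k^2-\tfrac12k^3+\tfrac49k^4-a^2+a\big(\tfrac{15}4k+\tfrac{163}{72}k^2\big)\\
&+b\big(-1+\tfrac{27}4k+\tfrac{721}{72}k^2\big)+\Pi .
\end{aligned}}\tag{14}
$$

The remaining coefficient $R_1$ belongs to order $G^3$. Equation (12) of Ref. [5] gives that order of the angle as

$$h^2\chi_3=p^2\big(X_1^2I_{0,3}^{1,2}+X_2^2I_{0,3}^{2,1}+\nu I_{1,3}\big),$$

and the three functions $I(\gamma)$ are computed there in closed form. Comparison with Eq. (11) gives

$$R(\gamma)=p\,\big(I_{1,3}-I_{0,3}^{1,2}-I_{0,3}^{2,1}\big)+\frac{P_1^3}{12(\gamma+1)p^2},\qquad R_1=\frac{dR}{d(p^2)}\Big|_{p=0}. \tag{15}$$

Equations (9)–(11) and (13)–(15) determine the complete conservative 3PN Hamiltonian.

## V. Gauge invariant quantities

### A. Binding energy and periastron advance

Circular orbits require $k>0$. Extremizing Eq. (10) gives, at 3PN accuracy,

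$$j^2=-\frac{P_1^2}{4p^2}+P_2-\frac{2p^2P_3}{P_1}+\frac{4p^4P_4}{P_1^2}.$$

The coefficients $R_1$ and $S$ enter this expression only through $\bar S-kR_1$, which Eq. (14) provides. With $Y=2(1-\gamma)$ it becomes

$$\frac{j^2}{k^2}=\frac1Y+\alpha_0+\alpha_1Y+\alpha_2Y^2,$$

where

$$
\begin{aligned}
4k^2\alpha_0={}&(2+k)^2-4\bar b,\\
16k^3\alpha_1={}&32(1-\bar b)+(36-16\bar b)k+12k^2+k^3+16\nu R_0,\\
4k^4\alpha_2={}&20+26k+\tfrac{45}4k^2+\tfrac74k^3+\tfrac1{16}k^4-\bar b\,(24+18k+3k^2)+4\,\overline{b^2}\\
&+\nu\Big[-4-50k-\tfrac{901}9k^2-2k^3+\tfrac79k^4+(a+b)\big(6+7k+\tfrac{68}9k^2\big)\\
&\qquad\ -\bar b\,(4-4k-21k^2)-4\,\overline{a^2}+4\Pi\Big]+\nu^2(a-b)^2 .
\end{aligned}\tag{16}
$$

We convert to the frequency parameter $x_q=(kM\Omega)^{2/3}$ of Ref. [3], using $\Omega=dE/dJ$. At fixed frequency, the tail adds

$$\delta L=-\frac{4\mu\nu(\eta_1-\eta_2)^2}{3k^2}\,x_q^4\Big(\gamma_E+\frac12\ln4x_q\Big)$$

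to the Lagrangian, and hence $\Omega\,d(\delta L)/d\Omega-\delta L$ to the energy. The binding energy is

$$\frac{E-M}{\mu}=-\frac{x_q}2\big(1+e_1x_q+e_2x_q^2+e_3x_q^3\big),$$

with

$$e_1=-\frac{\alpha_0}3-\frac\nu{12},\qquad e_2=\frac{\alpha_0^2}3-\alpha_1+\frac{\nu\alpha_0}6-\frac{\nu^2}{24},$$

$$
\boxed{\begin{aligned}
e_3={}&-\frac{35}{81}\alpha_0^3+\frac53(\alpha_0\alpha_1-\alpha_2)+\nu\Big(\frac56\alpha_1-\frac{35}{108}\alpha_0^2\Big)+\frac{5\nu^2\alpha_0}{216}-\frac{35\nu^3}{5184}\\
&+\frac{4\nu(\eta_1-\eta_2)^2}{9k^2}\big(10\gamma_E+5\ln 4x_q+2\big).
\end{aligned}}\tag{17}
$$

For neutral bodies this reduces to the known value [22],

$$e_3=-\frac{675}{64}+\Big(\frac{34445}{576}-\frac{205\pi^2}{96}\Big)\nu-\frac{155}{96}\nu^2-\frac{35}{5184}\nu^3 .$$

The coefficients $e_1$ and $e_2$ agree with Ref. [3], except for one sign. The term $-4X_{12}^2$ in their $\eta_1^2\eta_2^2$ coefficient at 2PN order, where $X_{12}=X_1-X_2$, should read $+4X_{12}^2$. The exact test-body limit requires the plus sign.

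The periastron advance $\Delta\phi=2\pi(\mathcal K-1)$ follows from the radial action of Eq. (10) [21]. For any eccentricity, its local part is

$$\mathcal K=1+\frac{P_2}{2j^2}+\frac{3(2P_1P_3+P_2^2+2p^2P_4)}{8j^4}+\frac{5(3P_1^2P_4+6P_1P_2P_3+P_2^3)}{16j^6}.$$

For the tail we average Eq. (9) over a Keplerian ellipse with radial action $I_r$. Put $I=I_r+j$ and $e^2=1-j^2/I^2$. Through $O(e^2)$ only the first two harmonics contribute, with weights $1-e^2$ and $4e^2$, and the scale $r(t)$ adds $-7e^2/4$. Thus

$$\frac{\langle H_{\rm tail}\rangle}{\mu}=\frac{4\nu(\eta_1-\eta_2)^2k^6}{3I^8}\Big[(1+3e^2)\Big(\gamma_E+\ln\frac{2k}I\Big)+e^2\Big(4\ln2-\frac74\Big)\Big].$$

We differentiate with respect to $j$ at fixed $I$ and divide by the mean motion $k^2/I^3$. For circular orbits at fixed frequency this gives

$$\mathcal K_{\rm tail}=-\frac{\nu(\eta_1-\eta_2)^2}{k^2}\,x_q^3\Big(8\gamma_E+4\ln x_q+\frac{56}3\ln2-\frac{14}3\Big).$$

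### B. Scattering angle

The local part of $\chi_4$ is now fixed by Eqs. (11) and (13)–(15). The tail changes the angle by $\partial_J\int H_{\rm tail}\,dt$ [23].

At order $G^4$ we evaluate this integral on a straight line with speed $p$ and impact parameter $r_0=Mj/p$. We use $\int dt/r^4=\pi/(2pr_0^3)$. The spectrum of $\ddot{\mathbf d}$ is proportional to $y^2[K_0^2(y)+K_1^2(y)]$, with $y=\omega r_0/p$ and $K_n$ the modified Bessel functions. Its Mellin transform gives $\langle\ln y\rangle=2-3\ln2-\gamma_E$. With weight $r^{-4}$ we also have $\langle\ln(r/r_0)\rangle=\ln2-\frac12$. Hence

$$\int H_{\rm tail}\,dt=\frac{2\pi\mu^2k^2(\eta_1-\eta_2)^2p^2}{3j^3}\Big(\ln\frac p2+\frac32\Big),$$

and the $G^4$ coefficient through 3PN order is

$$\chi_4=\frac{3\pi}{16}\big(2P_1P_3+P_2^2+2p^2P_4\big)-\pi\nu k^2(\eta_1-\eta_2)^2p^2\Big(\ln\frac p2+\frac32\Big). \tag{18}$$

## VI. Conclusions

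We have extended the conservative dynamics of charged black-hole binaries from 2PN to 3PN order, for arbitrary masses and charges. The new ingredients are the self-force Lagrangian (8), the tail (9) and the $G^4$ coefficient (14). They give the explicit binding energy (17) and, with the 3PM angle of Ref. [5], the dynamics of generic orbits. The binding energy contains a logarithm one PN order earlier than for neutral binaries, unless the two charge-to-mass ratios are equal.

The result is specific to black holes, since other compact objects have different polarizabilities at this order. We have not derived the harmonic-gauge Lagrangian or the dissipative forces at 2.5PN and 3PN order. These are natural next steps toward a 3PN waveform.

## Appendix: Explicit mode sums

Inserting Eq. (5) into Eq. (4) and averaging gives $F_\ell$ as the sum of the terms below. Each arrow shows the action of $\mathcal R$ on the expression in braces. The values follow by partial fractions from

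$$\mathcal R\Big[1,\ \tfrac1\Lambda,\ \tfrac1\lambda,\ \tfrac1{\Delta_2},\ \tfrac1{\Delta_4},\ \tfrac1{\Delta_6}\Big]=\Big[-2,\ \tfrac12,\ \tfrac{11}{18},\ \tfrac2{15},\ \tfrac{22}{105},\ \tfrac{62}{945}\Big],$$

$$\mathcal R[\Delta_0^{-1}]=\tfrac{\pi^2}8-\tfrac{10}9,\qquad\mathcal R[\Delta_2^{-2}]=\tfrac{\pi^2}{64}-\tfrac{34}{225}.$$

The double poles at $\Lambda=0$ and $\lambda=0$ cancel.

**Even parity, order $T^0\omega^0$.** The term $\hat auw=us^2$ from the last braces has been moved to the $s^2$ line.

$$
\begin{aligned}
&f^2\Big\{1+u\tfrac{\Lambda-8}\lambda+\tfrac{u^2(6\Lambda^3-40\Lambda^2+84\Lambda-36)-w(2\Lambda^3-31\Lambda^2+24\Lambda)}{\kappa\Delta_2}\\
&\qquad+\tfrac{u^3(10\Lambda^3-62\Lambda^2+96\Lambda+36)-uw(6\Lambda^3-53\Lambda^2+120\Lambda-36)}{\kappa\Delta_2}\Big\}\\
&\qquad\to-2-\tfrac{17}3u-\tfrac{52}9u^2+\tfrac{73}{15}w-\tfrac{28}3u^3+\tfrac{331}{45}uw,\\
&sfz\Big\{\tfrac4\kappa\Big[\Lambda+1+u(\Lambda-4)+\tfrac{6u^2(\Lambda^2-3\Lambda-3)-w\Lambda(2\Lambda-9)}{\Delta_2}\Big]\Big\}\to\tfrac83+\tfrac{14}9u+\tfrac83u^2-\tfrac{34}{45}w,\\
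&sf^2\Big\{\tfrac{2-2w}\Lambda+\tfrac{12u+24u^2}{\Delta_2}\Big\}\to1+\tfrac85u+\tfrac{16}5u^2-w,\\
&s^2\Big\{\tfrac{4z^2(1+u)}\kappa+u\Big(\tfrac32+\tfrac8\Lambda+\tfrac4\lambda-\tfrac{117}{2\Delta_2}\Big)\Big\}\to\tfrac29z^2(1+u)-\tfrac{196}{45}u,\\
&\hat af\Big\{-1-u+\tfrac{6u^2(1-\Lambda)+w(2\Lambda-9)+u^3(12-10\Lambda)}{\Delta_2}\Big\}\to2+2u+\tfrac{16}5u^2-2w+\tfrac{28}5u^3 .
\end{aligned}
$$

**Even parity, order $T^0\omega^2$.** The last line comes from the denominator in Eq. (4).

$$
\begin{aligned}
&\epsilon f^2\Big\{\tfrac{\Lambda^2+10\Lambda+6+u(3\Lambda^2+\Lambda-10+12/\Lambda)-24u^2(\Lambda+1-3/\Lambda)-2w(\Lambda-13+12/\Lambda)}{\lambda\Delta_2}\Big\}\\
&\qquad\to\tfrac53-\tfrac8{45}u-\tfrac{104}{25}u^2+\tfrac1{45}w,\\
&\epsilon sfz\Big\{\tfrac{4\Lambda+12+12u(\Lambda+1+6/\Lambda)}{\lambda\Delta_2}\Big\}\to\tfrac{38}{45}+\tfrac{58}{25}u,\\
&\epsilon sf\Big\{\tfrac{4+6/\Lambda+u(28+60/\Lambda)}{\Delta_2}\Big\}\to\tfrac35+\tfrac{22}5u,\qquad
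\epsilon s^2\Big\{\tfrac{4/\lambda+12/\Lambda}{\Delta_2}\Big\}\to\tfrac{44}{225},\\
&\tfrac12\epsilon\hat a\Big\{\tfrac{2\Lambda+3+u(2\Lambda-11-3/\Lambda)+18u^2\Lambda+w(5-4\Lambda-36/\Lambda)}{\Delta_2}\Big\}\to-\tfrac25-\tfrac{23}{10}u-\tfrac{36}5u^2+\tfrac{28}{15}w,\\
&\tfrac12\epsilon(1-\hat a)\{\Lambda U_0\}\to u^2\big(\tfrac{5\pi^2}{16}-\tfrac{1939}{225}\big)+w\big(\tfrac{34}9-\tfrac{5\pi^2}{16}\big),\\
&3\epsilon(u-s)\{\Lambda U_1\}\to u\big(\tfrac{3\pi^2}8-\tfrac{329}{150}\big),\\
&-8\epsilon(w-s^2)\{1/\kappa\}\to\tfrac1{18}.
\end{aligned}
$$

**Even parity, orders $T^0\omega^4$ and $T^0\omega^6$.** The term $-72u/(\Lambda\lambda^2)$ is the remaining contribution of that denominator.

$$
\begin{aligned}
&\epsilon^2\Big\{\tfrac{3\Lambda-2}{2\lambda\Delta_2\Delta_4}\Big[\tfrac32\Lambda^2+17\Lambda+30+u\big(\tfrac32\Lambda^2-45\Lambda-237+\tfrac{270}\Lambda-\tfrac{630}\lambda\big)+s\big(27\Lambda+78-\tfrac{180}\Lambda\big)\\
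&\qquad+\tfrac{\hat a\lambda}2\big(\Lambda+15+u(3\Lambda-25-\tfrac{140}\lambda)\big)\Big]-\tfrac{72u}{\Lambda\lambda^2}\Big\}\\
&\qquad\to\tfrac{118}{45}-\tfrac{1609}{175}u+\tfrac{1802}{525}s+\hat a\big(\tfrac{137}{210}-\tfrac{1061}{630}u\big),\\
&\epsilon^3\Big\{\tfrac{(5\Lambda^2-10\Lambda+8)\,[5\Lambda^2+74\Lambda+210+\hat a\lambda(\Lambda+105/2)]}{4\lambda\Delta_2\Delta_4\Delta_6}\Big\}\to-\tfrac{619}{525}-\tfrac{46}{945}\hat a .
\end{aligned}
$$

**Even parity, orders $T$ and $T^2$.**

$$
\begin{aligned}
&-\epsilon^2\Big\{\tfrac{\Lambda+3+u[\Lambda-3+18/\Lambda+(54\Lambda+72)/\kappa]+s(11+12/\Lambda)}{\Delta_2}+\tfrac{3\epsilon\lambda(\Lambda+5)}{\Delta_2\Delta_4}\Big\}\to\tfrac25u+\tfrac85s+\tfrac23\epsilon,\\
&\epsilon^2\Big\{\tfrac{1+u}2+\tfrac{2(u+s)}\Lambda+\tfrac{18u}\kappa+\tfrac{\epsilon(\Lambda-4)}{2\Delta_2}\Big\}\to-1+u+s-\tfrac7{15}\epsilon .
\end{aligned}
$$

**Odd parity.**

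$$
\begin{aligned}
&2\epsilon f\Big\{-1-u\big(1+\tfrac2\Lambda\big)-\tfrac{u^2(6\Lambda+2+12/\Lambda)-w(2\Lambda+3)}{\Delta_2}\Big\}\to2+u+2u^2-\tfrac25w,\\
&2\epsilon sf\Big\{\tfrac1\Lambda+\tfrac{2u(1+6/\Lambda)}{\Delta_2}\Big\}\to\tfrac12+\tfrac25u,\\
&\tfrac12\epsilon\hat a\Big\{1+u\big(1+\tfrac1\Lambda\big)+\tfrac{6u^2\Lambda-w(2\Lambda+5+12/\Lambda)}{\Delta_2}\Big\}\to-2-\tfrac32u-\tfrac{12}5u^2,\\
&\tfrac12\epsilon^2\Big\{\tfrac{2\Lambda+11+u(2\Lambda-19+60/\Lambda)+12s\lambda/\Lambda+\hat a\lambda(1+3u)/2}{\Delta_2}\Big\}\to\tfrac23-\tfrac83u+\tfrac43s-\tfrac13\hat a(1+3u),\\
&\tfrac14\epsilon^3\Big\{\tfrac{(\Lambda-4)(2\Lambda+66+3\hat a\lambda/2)}{\Delta_2\Delta_4}\Big\}\to\tfrac{28}{15}-\tfrac4{15}\hat a .
\end{aligned}
$$

**Total.** Apart from the $\pi^2$ term, which is displayed in Eq. (8), these add up to

$$
\begin{aligned}
\mathcal R[F_\ell]+F_0+F_1^{\rm odd}={}&-1+\tfrac13u+\tfrac{80}9(u^2-u^3)+\tfrac{28}{15}w-\tfrac{139}9uw+s^2\big(\tfrac29+\tfrac{44}{45}u\big)\\
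&+s\big(\tfrac{11}3-\tfrac{518}{45}u+\tfrac{356}{45}u^2+\tfrac{251}{45}w\big)+\hat a\big(1-2u-\tfrac45u^2-\tfrac45u^3\big)\\
&+\epsilon\Big[\tfrac{11}3-\tfrac{578}{45}u-\tfrac{1726}{225}u^2+\tfrac{44}5w+s\big(\tfrac79+\tfrac{25}2u\big)-\tfrac{113}{50}s^2\\
&\qquad-\hat a\big(\tfrac7{10}+\tfrac{23}{20}u-\tfrac{319}{450}u^2\big)\Big]\\
&+\epsilon^2\Big[\tfrac{88}{45}-\tfrac{5212}{525}u+\tfrac{4181}{1575}s+\hat a\big(\tfrac{17}{35}-\tfrac{688}{315}u\big)\Big]-\epsilon^3\big(\tfrac{323}{175}+\tfrac{109}{945}\hat a\big).
\end{aligned}
$$

Finally, Eq. (7) expands to

$$F_1^{\rm even}=\Big(1-\frac{4w^2\epsilon}{9u^2}\Big)\Big(\frac{2w}{9u^2}Z_1-\frac s{3u}Z_2+\frac{\hat a}2\Gamma_2\Big),$$

where, after using Eq. (1),

$$
\begin{aligned}
Z_1={}&\tfrac92u-\tfrac{72}5u^2-\tfrac92u\epsilon+\tfrac{99}{10}u^3+9uw+\tfrac{44}5u^2\epsilon+2w\epsilon+\big(\tfrac{45}2-12\mathcal L\big)u\epsilon^2+2\epsilon^3,\\
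Z_2={}&-3+9u+3\epsilon-\tfrac{36}5u(u+\epsilon)-6w-3\epsilon^2+15uw+\tfrac{671}{150}u^2\epsilon+\tfrac83w\epsilon\\
&+\big(\tfrac{942}{35}-16\mathcal L\big)u\epsilon^2+\tfrac83\epsilon^3,\\
\Gamma_2={}&-2+2u+\tfrac85(u^2+u^3)-4w+\tfrac{2w^2}u+\epsilon\big(\tfrac75-\tfrac{17}{10}u+\tfrac{131}{225}u^2+\tfrac{71}{45}w\big)\\
&+\epsilon^2\big[-\tfrac{34}{35}+u\big(\tfrac{2566}{315}-\tfrac{16}3\mathcal L\big)\big]+\tfrac{218}{945}\epsilon^3 .
\end{aligned}
$$

Adding $F_1^{\rm even}$ to the total above gives the result of Sec. III E.
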